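# Manhattan networks in any fixed dimension: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Gansner, Kaufmann, Kobourov, Spoerhase and Wolff proved that the minimum Manhattan network problem has an $O(n^\varepsilon)$-approximation for every fixed dimension $d$ and every $\varepsilon>0$. We give a self-contained proof of about a page. Each pair of terminals is routed separately by one explicit rule, and the cost is bounded by one double count. One more paragraph shows that the ratio is $O(\log^{d-1}n)$, even when only prescribed pairs must be connected. For $d\ge3$ this improves the previous best ratio, $O(\log^{d+1}n)$.

## 1. Introduction

A *network* is a finite union of axis-parallel segments in $\mathbb R^d$. We write $\|\cdot\|$ for length, counting overlaps once. An *M-path* from $p$ to $q$ is a path of axis-parallel segments whose length is the $L_1$-distance between $p$ and $q$. Equivalently, the path is monotone in every coordinate.

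Let $T\subset\mathbb R^d$ be a set of $n\ge 2$ *terminals*, and let $R$ be a set of pairs of terminals. A network is *feasible* if it contains an M-path for every pair in $R$. Let $\mathrm{OPT}$ be the minimum length of a feasible network.

When $R$ consists of all pairs, finding a shortest feasible network is the *minimum Manhattan network problem* (MMN) [8]. For arbitrary $R$ it is the *generalized* problem (GMMN) [3]. Throughout, $d$ is fixed.

### Previous results

The main theorem of Das et al. [5] is the following.

> For every fixed $d$ and every $\varepsilon>0$, MMN in $\mathbb R^d$ has an $O(n^\varepsilon)$-approximation algorithm running in time $n^{O(1/\varepsilon)}$.

Their proof splits the problem into $2^{d-1}$ directional subproblems, places a grid, and recurses on its slabs. Terminals are joined to grid corners by rectilinear Steiner arborescences. These are computed with the directed Steiner tree algorithm of Charikar et al. [2], and their cost is bounded by projecting an optimal network onto the faces of the grid.

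The simplest later proof that I know of also gives the best ratio. Das, Fleszar, Kobourov, Spoerhase, Veeramoni and Wolff [4] obtain an $O(\log^{d+1}n)$-approximation for GMMN in three stages:

1. Nested median recursions reduce to instances in which the bounding boxes of all pairs share a point.
2. Projecting an optimal network onto $2^d$ coordinate subspaces shows that a cheap arborescence rooted at that point exists.
3. An arborescence within a factor $O(\log n)$ of optimal is computed by extending the Steiner-tree-based algorithm of Rao et al. [9] to $d$ dimensions.

In the plane, a separate and more involved algorithm in [4] gives ratio $O(\log n)$ for GMMN; see also Funke and Seybold [6]. Planar MMN has a 2-approximation [3].

### What is new

Put $h=\lfloor\log_2 n\rfloor+1$.

**Theorem 1.** *There is a deterministic algorithm that computes, in time $O((n+|R|)\log n)$, a feasible network $N$ with $\|N\|\le 2d\,h^{d}\cdot\mathrm{OPT}$.*

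For MMN the running time is $O(n^2\log n)$, and $2d\,h^d=O(n^\varepsilon)$ for every $\varepsilon>0$. So Theorem 1 implies the theorem of [5] at full strength, with a single algorithm for all $\varepsilon$.

The whole proof is in Section 2. It uses no outside result, no Steiner tree or arborescence subroutine, and no general-position assumption. Section 3 sharpens the count without changing the algorithm.

**Theorem 2.** *The same network satisfies $\|N\|\le 2d\,h^{d-1}\cdot\mathrm{OPT}$.*

For $d\ge3$ this improves the ratio of [4] by a factor of $\log^2 n$, for both MMN and GMMN. For $d=2$ it recovers the $O(\log n)$ ratio for GMMN.

**Credit.** Routing a pair through a point whose coordinates are recursive medians is the idea of stage 1 of [4]. Median splitting was used earlier to build Manhattan networks with few edges [7]. Charging a cost to the part of an optimal solution near a terminal is familiar from online Steiner tree analysis, for example [1].

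The new ingredient is the rule for reaching the meeting point: *visit the intermediate medians of all axes in order of their distance from the terminal*. This rule replaces stages 2 and 3 of [4], and it lets a direct count replace the recurrences of stage 1.

## 2. Proof of Theorem 1

We write $[a,b]$ for the closed interval between $a$ and $b$, in either order.

### Cells

Let $X_i$ be the set of $i$-th coordinates of the terminals. Build a balanced binary search tree on $X_i$ as follows. Start with the open interval $I=\mathbb R$. If $I$ meets $X_i$, choose a median $v\in X_i\cap I$, set $I_i(v)=I$, and recurse on the two components of $I\setminus\{v\}$. The tree has at most $h$ levels, and the intervals $I_i(v)$ on each level are disjoint.

The *cell* of a grid point $x\in X_1\times\dots\times X_d$ is the box
$$C(x)=I_1(x_1)\times\dots\times I_d(x_d).$$
On each axis, a real number lies in at most $h$ of the intervals. Therefore
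$$\text{every point of }\mathbb R^d\text{ lies in }C(x)\text{ for at most }h^d\text{ grid points }x. \tag{1}$$

Let $J$ be a closed interval that meets $X_i$. Descend the tree, always entering the side that contains $J$, until the current median lies in $J$. Call this median $\operatorname{top}_i J$. It is the unique shallowest value of $X_i\cap J$, and by construction
$$J\subseteq I_i(\operatorname{top}_i J). \tag{2}$$

### The algorithm

For terminals $p,q$ and a time $t\ge0$, put
$$J_i(t)=\{a\in[p_i,q_i]:|a-p_i|\le t\},\qquad w_i(t)=\operatorname{top}_i J_i(t).$$

The interval $J_i(t)$ grows at one end only. Its shallowest value can therefore change only by jumping to a value just reached at that end. So $w_i$ moves monotonically from $p_i$ toward $q_i$, in finitely many jumps.

Draw each jump of the point $w(t)=(w_1(t),\dots,w_d(t))$ as an axis-parallel segment, called a *step*. If several coordinates jump at the same time, move them one after another. The steps form the *walk from $p$ toward $q$*.

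**The output $N$ is the union, over all $\{p,q\}\in R$, of the walk from $p$ toward $q$ and the walk from $q$ toward $p$.**

Both walks of a pair end at the same point $(\operatorname{top}_i[p_i,q_i])_{i=1}^d$, which lies in the bounding box of $p$ and $q$. Both are monotone, so together they form an M-path from $p$ to $q$. Hence $N$ is feasible.

### The cost

Let $N^*$ be an optimal network.

**Lemma.** *Suppose the walk from $p$ toward $q$ takes a step at time $t$, starting at the grid point $x$. Let $Q(t)=J_1(t)\times\dots\times J_d(t)$. Then*
$$\text{length of the step}\;\le\;t\;\le\;\|N^*\cap C(x)\cap Q(t)\|.$$

*Proof.* The step moves some coordinate $i$ within $J_i(t)$, to a value of $[p_i,q_i]$ at distance exactly $t$ from $p_i$. So the step has length at most $t$, and $|p_i-q_i|\ge t$.

Let $\pi$ be an M-path from $p$ to $q$ in $N^*$, parametrized by arc length. It has length at least $t$. Fix $s\in[0,t)$. Since $\pi$ is monotone, $\pi(s)\in Q(s)\subseteq Q(t)$.

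Each coordinate $x_j$ is the value of $w_j$ either at time $t$ or just before it. Thus $x_j=\operatorname{top}_j J_j(s')$ for some $s'\in[s,t]$, and (2) gives
$$J_j(s)\subseteq J_j(s')\subseteq I_j(x_j).$$
Hence $\pi(s)\in C(x)$. So the arc $\pi([0,t))$, which has length $t$, lies in $N^*\cap C(x)\cap Q(t)$. ∎

Consider all steps, of all walks, that start at a given grid point $x$. Each is an initial piece of one of the $2d$ axis-parallel rays from $x$. By the lemma, each has length at most $\|N^*\cap C(x)\|$. Their union therefore has length at most $2d\,\|N^*\cap C(x)\|$. Summing over $x$ and using (1),
$$\|N\|\;\le\;2d\sum_x\|N^*\cap C(x)\|\;\le\;2d\,h^d\,\|N^*\|.$$

### Running time

The trees take $O(n\log n)$ time to build. By (2), every value $v$ taken by $w_i$ satisfies $p_i\in I_i(v)$, so it lies on the tree path from $p_i$ to the root. Conversely, if $v\in[p_i,q_i]$ lies on that path, then $[p_i,v]\subseteq I_i(v)$, so $w_i$ equals $v$ at time $|v-p_i|$.

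Each jump goes to a shallower value, so climbing the tree from $p_i$ lists the jumps of $w_i$ in time order. Merging these $d$ lists gives the walk in $O(h)$ time.

There are $O(|R|h)$ steps in total. Overlapping steps can be merged in $O(n+|R|h)$ time after a radix sort on coordinate ranks. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We group the steps by the line they lie on instead of by their starting point.

Fix an axis $i$ and a grid line $\ell$ parallel to it, with constant coordinates $x_j\in X_j$ for $j\ne i$. Its *column* is
$$K_\ell=\{z\in\mathbb R^d: z_j\in I_j(x_j)\text{ for all }j\ne i\}.$$
The column contains the cell of every grid point on $\ell$.

To each step along $\ell$, attach the interval $J=J_i(t)$ of its walk at the time $t$ of the step. This interval contains the projection of the step to axis $i$. By the lemma, its length satisfies
$$|J|\;\le\;t\;\le\;\|\{z\in N^*\cap K_\ell: z_i\in J\}\|. \tag{3}$$

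Take a minimal subfamily of the attached intervals with the same union. No point lies in three of its members: among intervals with a common point, one reaching farthest left and one reaching farthest right cover all the others. Summing (3) over this subfamily shows that the union of the steps along $\ell$ has length at most $2\|N^*\cap K_\ell\|$.

As in (1), every point lies in $K_\ell$ for at most $h^{d-1}$ grid lines $\ell$ parallel to each axis. Summing over all grid lines gives
$$\|N\|\;\le\;2\sum_\ell\|N^*\cap K_\ell\|\;\le\;2d\,h^{d-1}\,\|N^*\|. \qquad ∎$$

**Remark (the exponent is tight for this algorithm, even for MMN).** Let $d\ge2$, $k=2^r-1$ and $L>k$. Take as terminals the points of $\{1,\dots,k\}^{d-1}\times\{0\}$ together with $q=(k,\dots,k,L)$. The unit grid on the first set, plus one segment of length $L$ ending at $q$, is feasible. So $\mathrm{OPT}\le L+(d-1)k^{d-1}$.

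On each of the first $d-1$ axes, the tree path from $k$ to the root consists of the same set $A$ of $r$ values, and $\operatorname{top}_i[v,k]=v$ for $v\in A$. For $a\in A^{d-1}$, the walks of the pair $\{(a,0),q\}$ therefore meet at $(a,0)$ or $(a,L)$. Their only step parallel to axis $d$ occurs at time $L$, after all other steps, so it is the segment $\{a\}\times[0,L]$.

Thus $\|N\|\ge r^{d-1}L$. For large $L$, the ratio is $\Omega(r^{d-1})=\Omega(\log^{d-1}n)$.
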